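\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\crit{{\mathcal G}^c}
\def\digr{{\mathcal G}}
\def\Rp{{\mathbb R}_+}
\def\Rpnn{\Rp^{n\times n}}
\def\wiel{\operatorname{Wi}}

\title{A Short Proof of the Bounds on the Index of Convergence\\ for Weighted Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merlet, Nowak, Schneider and Sergeev extended the bounds of Wielandt,
Dulmage-Mendelsohn, Schwarz, Kim and Gregory-Kirkland-Pullman from Boolean
matrices to the critical rows and columns of max-algebraic matrix powers.
We give a shorter, self-contained proof of their two main theorems. One choice
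of a cyclicity class reduces all the bounds to a matrix with a critical loop or
a critical Hamiltonian cycle. The first case is immediate, and the second is
settled by sorting the edges of a walk.
\end{abstract}

\section{Introduction}

We give a short proof of the bounds of Merlet, Nowak, Schneider and
Sergeev~\cite{MNSS} on the time after which a critical row or column of the
powers of a max-algebraic matrix becomes periodic.

These bounds go back to unweighted digraphs. Wielandt~\cite{Wie} bounded the
exponent of a primitive matrix by its size, and Dulmage and
Mendelsohn~\cite{DM} took the girth into account. Schwarz~\cite{Sch} and
Kim~\cite{Kim} brought in the cyclicity, while Kim~\cite{Kim} and Gregory,
Kirkland and Pullman~\cite{GKP} replaced the size by the Boolean rank. For
critical rows of weighted matrices, Nachtigall~\cite{Nacht} obtained the
bound~$n^2$, and all the classical bounds were then established in~\cite{MNSS}.
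Later work~\cite{MNS,KMNS} proves analogous bounds for weak CSR expansions,
again by removing cycles from walks and by distinguishing cases according to
the size of the smallest cyclicity class.

The proof below is simpler than that of~\cite{MNSS} in three respects.
\begin{itemize}
\item In~\cite{MNSS}, the bounds of Kim and Schwarz are deduced from those of
Dulmage-Mendelsohn and Wielandt by running a case analysis on the cyclicity
classes three times. We select one node and one class, once, and read off all
four bounds.
\item A critical Hamiltonian cycle is treated in~\cite{MNSS} by decomposing a
walk into a path and cycles, discarding some cycles, and reconnecting the rest,
with two cases. We keep a few single edges of the walk and traverse them in
sorted order. No question of connectivity arises.
\item We need no outside results. In particular, we do without the structure
theorem for powers of a digraph and the description of the critical graph of a
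matrix power.
\end{itemize}

To our knowledge, the choice of the class and the sorting argument are new.
The remaining ingredients are not, although we prove them here.
Lemma~\ref{l:transfer} combines Lemmas~3.1 and~3.3 of~\cite{MNSS},
Lemma~\ref{l:loop} is Nachtigall's argument~\cite{Nacht}, and the bipartite
matrix used for the factor rank comes from~\cite{MNSS}. The passage to a small
cyclicity class is classical~\cite{Sch,Kim,SL}. The pigeonhole principle on
partial sums was applied to cycle lengths by Hartmann and
Arguelles~\cite{HA}, and our use of it for single edges resembles Gomory's
argument in integer programming~\cite{Gom}.

The results of~\cite{MNSS} are recalled as Main Theorems~\ref{t:main}
and~\ref{t:rank}, and proved in Sections~\ref{s:kim}--\ref{s:rank}.

\section{Preliminaries and Statement of Results}

\subsection{Weighted Digraphs, Walks, and Transients}

All matrices are nonnegative, and all matrix products are max-algebraic:
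$(AB)_{i,j}=\max_l a_{i,l}b_{l,j}$. We write $a^{(t)}_{i,j}$ for the entries and
$A^t_{k\cdot}$ for the $k$th row of~$A^t$, with $A^0$ the identity matrix. The
principal submatrix of $A$ on an index set $S$ is~$A[S]$.

\begin{definition}[Walks and cycles]
The digraph $\digr(A)$ of $A\in\Rpnn$ has node set $N=\{1,\dots,n\}$ and an edge
$(i,j)$ of weight $a_{i,j}$ whenever $a_{i,j}>0$. The {\em length} $\ell(W)$ of a
walk $W$ is its number of edges, and its {\em weight} $p(W)$ is the product of
their weights. A {\em cycle} is a nonempty closed walk that repeats no node
other than its start.
\end{definition}

Thus $a^{(t)}_{i,j}$ is the largest weight of a walk of length $t$ from $i$
to~$j$, or $0$ if there is none. The matrix $A$ is {\em irreducible} if
$\digr(A)$ is strongly connected. The {\em girth} $g(H)$ and the {\em cyclicity}
of a strongly connected digraph $H$ are the minimum and the greatest common
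divisor of its cycle lengths, and $|H|$ is its number of nodes. We always assume
that $\digr(A)$ has a cycle.

\begin{definition}[Critical graph]
Let $\lambda(A)$ be the maximum of $p(C)^{1/\ell(C)}$ over the cycles $C$
of~$\digr(A)$. The cycles attaining it, and their nodes and edges, are
{\em critical}. Their union is the {\em critical graph}~$\crit(A)$.
\end{definition}

\begin{definition}[Row and column transients]
The {\em transient} $T_k(A)$ of row $k$ is the least $t\geq0$ such that
$A^{t+\sigma}_{k\cdot}=\lambda(A)^\sigma A^t_{k\cdot}$ for some $\sigma\geq1$, or
$\infty$ if there is no such~$t$. The transient of column $k$ is $T_k(A^T)$.
\end{definition}

Multiplication by powers of $A$ shows that this equality persists for all
larger $t$ and all multiples of~$\sigma$.

\subsection{The Bounds}

Put $\wiel(1)=0$ and $\wiel(m)=(m-1)^2+1$ for $m\geq2$.

\begin{maintheorem}[\cite{MNSS}]\label{t:main}
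Let $k$ be a critical node of $A\in\Rpnn$, and let $H$ be its component
in~$\crit(A)$. The transients of row $k$ and of column $k$ are at most
\begin{itemize}
\item[{\rm (i)}] $\wiel(n)$;
\item[{\rm (ii)}] $(n-2)\,g(H)+|H|$.
\end{itemize}
If $A$ is irreducible and $\digr(A)$ has cyclicity $d$, they are also at most
\begin{itemize}
\item[{\rm (iii)}] $d\wiel(\lfloor n/d\rfloor)+(n\bmod d)$;
\item[{\rm (iv)}] $(\lfloor n/d\rfloor-2)\,g(H)+\min\big(n,\,|H|+(n\bmod d)\big)$.
\end{itemize}
\end{maintheorem}

\begin{definition}[Factor rank]
The {\em factor rank} of $A$ is the least $r$ for which $A=XY$ with
$X\in\Rp^{n\times r}$ and $Y\in\Rp^{r\times n}$.
\end{definition}

Fix such a factorization and set
\[
Z=\begin{pmatrix}0&X\\ Y&0\end{pmatrix}.
\]
The nodes of $\digr(Z)$ are those of $N$ and a set $R$ of $r$ further nodes. A
critical node $k$ of $A$ is also critical for~$Z$ (see Section~\ref{s:rank}).
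Let $H'$ be the set of nodes of $R$ in the component of $\crit(Z)$
containing~$k$. As in~\cite{MNSS}, put $h=\min(|H|,|H'|)$.

\begin{maintheorem}[\cite{MNSS}]\label{t:rank}
Let $A$, $k$ and $H$ be as in Main Theorem~\ref{t:main}, and let $A$ have factor
rank~$r$. The transients of row $k$ and of column $k$ are at most
\begin{itemize}
\item[{\rm (i)}] $\wiel(r)+1$;
\item[{\rm (ii)}] $(r-2)\,g(H)+h+1$.
\end{itemize}
If $A$ is irreducible and $\digr(A)$ has cyclicity $d$, they are also at most
\begin{itemize}
\item[{\rm (iii)}] $d\wiel(\lfloor r/d\rfloor)+(r\bmod d)+1$;
\item[{\rm (iv)}] $(\lfloor r/d\rfloor-2)\,g(H)+\min\big(r,\,h+(r\bmod d)\big)+1$.
\end{itemize}
\end{maintheorem}

Transposition changes none of the parameters, so we only consider rows. We
derive both main theorems from one slightly sharper statement, which uses the
following two notions.

\begin{definition}[Lasso length]
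Let $k$ be critical, with component $H$. Take a shortest walk in $H$ from $k$ to
a cycle of $H$ of length~$g(H)$. The {\em lasso length} $L_k(A)$ is the length of
this walk plus~$g(H)$.
\end{definition}

The walk repeats no node and meets the cycle only at its end. Together they
have $L_k(A)$ nodes, so $L_k(A)\leq|H|$.

\begin{definition}[Admissible modulus]
An integer $d\geq1$ is {\em admissible} for $k$ if any two walks from $k$ to the
same node have congruent lengths modulo~$d$.
\end{definition}

The value $d=1$ is always admissible. So is the cyclicity of $\digr(A)$ when $A$
is irreducible, because the two walks can be closed up by a common walk back
to~$k$.

\begin{theorem}\label{t:key}
Let $k$ be a critical node of $A\in\Rpnn$, with component $H$, and put $g=g(H)$
and $L=L_k(A)$. Let $d$ be admissible for $k$, and write $n=qd+s$ with
$0\leq s<d$. Then
\begin{itemize}
\item[{\rm (a)}] $T_k(A)\leq(q-2)\,g+\min(n,L+s)$;
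\item[{\rm (b)}] $T_k(A)\leq d\wiel(q)+s$.
\end{itemize}
\end{theorem}

Since $L\leq|H|$, taking $d=1$ gives parts (i) and (ii) of Main
Theorem~\ref{t:main}, and taking the cyclicity gives parts (iii) and~(iv).

\subsection{Visualization}

\begin{definition}[Visualized matrix]
We call $A$ {\em visualized} if its entries are at most $1$ and some cycle has
weight~$1$.
\end{definition}

The usual scaling~\cite{FP} brings $A$ to this form. First divide $A$
by~$\lambda(A)$. Cutting a cycle out of a walk now never lowers its weight, so
the walks starting at $i$, including the empty one, have a maximum weight
$\pi_i\geq1$. Clearly $a_{i,j}\pi_j\leq\pi_i$, and we replace $a_{i,j}$ by
$a_{i,j}\pi_j/\pi_i$. This keeps the weights of cycles and multiplies
$a^{(t)}_{i,j}$ by a factor independent of~$t$. The critical graph and the
transients are therefore unchanged.

From now on $A$ is visualized. The components of $\crit(A)$ are then the
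strongly connected components of the digraph of edges of weight~$1$, apart from
those that contain no edge.

\section{Proof of the Bounds of Kim and Dulmage-Mendelsohn}\label{s:kim}

The first lemma performs all our reductions to smaller matrices.

\begin{lemma}\label{l:transfer}
Let $A$ be visualized, and let a walk of length $u\geq0$ in $\crit(A)$ lead from
$k$ to~$l$. Let $c\geq1$, and let $S$ be a set of nodes containing $l$ such that
every walk of length $c$ starting in $S$ ends in~$S$. Then $B=A^c[S]$ is
visualized, and
\[
T_k(A)\leq u+c\,T_l(B).
\]
\end{lemma}

\begin{proof}
Row $l$ of $A^{ct}$ is row $l$ of $B^t$, padded with zeros. As $l$ is critical,
$b^{(t)}_{l,l}=1$ for some $t\geq1$, so $B$ is visualized. If $\tau=c\,T_l(B)$ is
finite, then $A^{\tau+\sigma}_{l\cdot}=A^\tau_{l\cdot}$ for some $\sigma\geq1$.
Complete the given walk to a closed walk of weight~$1$. Going round it $\sigma$
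times gives a multiple $\sigma'\geq u$ of $\sigma$ with
$a^{(u)}_{k,l}=a^{(\sigma'-u)}_{l,k}=1$. Hence
\[
A^{\tau}_{l\cdot}\leq A^{u+\tau}_{k\cdot}\leq A^{\sigma'+\tau}_{l\cdot}
=A^{\tau}_{l\cdot}.
\]
So $A^{u+\tau}_{k\cdot}$ equals $A^\tau_{l\cdot}$, which is unchanged when
multiplied by~$A^\sigma$.
\end{proof}

\begin{lemma}[Nachtigall~\cite{Nacht}]\label{l:loop}
If $B\in\Rp^{m\times m}$ is visualized and $b_{l,l}=1$, then $T_l(B)\leq m-1$.
\end{lemma}

\begin{proof}
A walk of length $m$ from $l$ visits some node twice. Cut out the part between
the two visits, and prefix copies of the loop at $l$ to reach length $m-1$. The
weight does not decrease, so $B^{m}_{l\cdot}\leq B^{m-1}_{l\cdot}$. The reverse
inequality follows from $b_{l,l}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}(a)]
Let $k=k_0,k_1,k_2,\dots$ follow the walk in the definition of $L$ and then go
round its cycle $C$ forever. Thus $k_0,\dots,k_{L-1}$ are distinct, and $k_t$
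lies on $C$ for $t\geq L-g$. Since $k_{L-g}=k_L$, the modulus $d$ divides~$g$, so
$d\leq g\leq qd$.

Let $N_t$ be the set of nodes reached from $k$ by a walk whose length is
congruent to $t$ modulo~$d$. Then $k_t\in N_t$, any $d$ consecutive sets $N_t$
are pairwise disjoint, and a walk whose length is a multiple of $d$ ends in
$N_t$ if it starts there.

Put $M=\min(qd,L)$. There is an $i\in\{0,\dots,d-1\}$ for which the size $m$ of
$S=N_{M+i}$ satisfies
\begin{equation}\label{e:choice}
m<q,\qquad\text{or}\qquad m=q\ \text{ and }\ i\leq s.
\end{equation}
Otherwise the sets $N_M,\dots,N_{M+d-1}$ would have at least $q$ nodes each, and
the first $s+1$ of them would have more, for a total exceeding $qd+s=n$.

We have $M+i\geq L$. If not, then $M=qd$, and $k_i,k_{i+d},\dots,k_{i+qd}$ are
$q+1$ distinct nodes of~$S$, contrary to~\eqref{e:choice}. Therefore, with
\[
u=M+i-g\geq L-g,
\]
the node $l=k_u$ lies on $C$ and in~$S$. The matrix $A^g[S]$ thus has a loop of
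weight $1$ at~$l$, and Lemmas~\ref{l:transfer} and~\ref{l:loop} give
\[
T_k(A)\leq u+(m-1)\,g=M+i+(m-2)\,g\leq M+s+(q-2)\,g.
\]
The last step uses \eqref{e:choice} and $i<g$. Finally, $M+s=\min(n,L+s)$.
\end{proof}

\section{Proof of the Bounds of Schwarz and Wielandt}\label{s:schwarz}

\subsection{Sorting Edges along a Hamiltonian Cycle}

\begin{lemma}\label{l:ham}
If $B\in\Rp^{m\times m}$ is visualized and $\digr(B)$ has a Hamiltonian cycle of
weight~$1$, then $T_l(B)\leq\wiel(m)$ for every node~$l$.
\end{lemma}

\begin{proof}
For $m=1$ we have $B=(1)$, so let $m\geq2$. Number the nodes $0,\dots,m-1$ along
the cycle, starting with $l=0$. All congruences are modulo~$m$. Define the
{\em lag} of an edge $(i,j)$ as the residue of $i+1-j$ in $\{0,\dots,m-1\}$. The
edges of the cycle have lag~$0$, and
\begin{equation}\label{e:lag}
\text{a walk from $0$ of length $t$ and total lag $D$ ends at node $(t-D)\bmod m$.}
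\end{equation}

Let $W$ be a walk from $0$, and let $t\geq\wiel(m)$ satisfy $t\equiv\ell(W)$. We
construct a walk $V$ of length $t$ with the same ends and with $p(V)\geq p(W)$.
Applied in both directions to the lengths $\wiel(m)$ and $\wiel(m)+m$, this shows
that the corresponding powers of $B$ agree in row~$0$, as required.

List the edges of $W$, with repetitions, and choose a shortest sublist, possibly
empty, whose total lag is congruent to that of~$W$. Number its edges
$e_1,\dots,e_\mu$ so that their start nodes satisfy $i_1\leq\dots\leq i_\mu$. Let
$D_\nu$ be the total lag of $e_1,\dots,e_\nu$, with $D_0=0$. The numbers
$D_0,\dots,D_\mu$ are pairwise incongruent, since otherwise a block of the
sublist could be dropped. Hence $\mu\leq m-1$ and $D_0<\dots<D_\mu$. The times
\[
t_\nu=i_\nu+D_{\nu-1}\qquad(1\leq\nu\leq\mu)
\]
are therefore strictly increasing, and
\[
0\leq t_\nu\leq\nu(m-1)\leq(m-1)^2<t.
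\]

Let $V$ start at $0$ and make one step at each of the times $0,\dots,t-1$. It
takes $e_\nu$ at time~$t_\nu$, and follows the Hamiltonian cycle at all other
times. This is possible: by time $t_\nu$ it has accumulated the lag $D_{\nu-1}$,
so by~\eqref{e:lag} it stands at $t_\nu-D_{\nu-1}=i_\nu$. Again
by~\eqref{e:lag}, $V$ ends where $W$ does. Its weight is the product of the
weights of $e_1,\dots,e_\mu$, which is at least $p(W)$ because no edge has weight
above~$1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:key}(b)}

We keep the notation of the proof of part~(a). If $g<qd$, then $q\geq2$ and
$g\leq(q-1)d$, so part (a) gives
\[
T_k(A)\leq(q-2)(q-1)\,d+qd+s=d\wiel(q)+s.
\]
If $g=qd$, then $M=g$ and $u=i$. The nodes $k_u,k_{u+d},\dots,k_{u+(q-1)d}$ of
$C$ are distinct and belong to~$S$, so \eqref{e:choice} forces $m=q$ and
$u\leq s$. These nodes form a Hamiltonian cycle of weight $1$ in the digraph
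of~$A^d[S]$. Lemmas~\ref{l:transfer} and~\ref{l:ham} now give
$T_k(A)\leq s+d\wiel(q)$.

This proves Theorem~\ref{t:key}, and with it Main Theorem~\ref{t:main}.\qed

\section{Proof of the Bounds Involving the Factor Rank}\label{s:rank}

We apply Theorem~\ref{t:key} to the $r\times r$ matrix $B=YX$, which appears in
\[
Z^2=\begin{pmatrix}A&0\\0&B\end{pmatrix}.
\]
Scaling $A$, and $X$ and $Y$ with it, does not affect $\crit(Z)$, so we may
assume $\lambda(A)=1$. A closed walk in $\digr(Z)$ alternates between $N$ and $R$
and can be started in either set. Hence $Z^{2t}$, $A^t$ and $B^t$ have the same
largest diagonal entry, and $\lambda(Z)=\lambda(B)=1$. Visualize~$Z$. This scales
the blocks of $Z^2$ as well, so that $A$ and $B$ are visualized too.

The edges of weight $1$ in $\digr(A)$ and $\digr(B)$ now come exactly from the
walks of length $2$ and weight $1$ in~$\digr(Z)$. So their closed walks of weight
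$1$ are obtained from those of $\digr(Z)$ by keeping every second node. It
follows that $k$ lies in a component $K$ of $\crit(Z)$ whose nodes in $N$ are
those of~$H$. The nodes of $K$ in $R$, namely $H'$, are those of a component of
$\crit(B)$, which we also call~$H'$. Moreover $g(H')=g(K)/2=g(H)=g$.

Take the walk $k_0,k_1,\dots$ of Section~\ref{s:kim}. For $0\leq t<L$, choose
$\beta_t\in R$ such that $(k_t,\beta_t,k_{t+1})$ is a walk of weight $1$, hence a
walk in~$K$, and put $\beta=\beta_0$. In $H'$, the walk
$(\beta_0,\dots,\beta_{L-g})$ leads to the closed walk
$(\beta_{L-g},\dots,\beta_{L-1},\beta_{L-g})$. The latter has length $g(H')$, so
it is a cycle. Therefore
\[
L_\beta(B)\leq\min(L,|H'|)\leq h.
\]

A modulus $d$ that is admissible for $k$ is admissible for $\beta$
in~$\digr(B)$. Indeed, let $\alpha\in R$. Since $r$ is minimal, row $\alpha$ of
$Y$ has an entry $y_{\alpha,j}>0$. By $A^{t+1}=XB^tY$, a walk of length $t$ from
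$\beta$ to $\alpha$ in $\digr(B)$ yields a walk of length $t+1$ from $k$ to $j$
in~$\digr(A)$, and this determines $t$ modulo~$d$. Theorem~\ref{t:key} thus gives
\[
T_\beta(B)\leq(\lfloor r/d\rfloor-2)\,g+\min\big(r,\,h+(r\bmod d)\big),
\qquad
T_\beta(B)\leq d\wiel(\lfloor r/d\rfloor)+(r\bmod d).
\]

Finally, apply Lemma~\ref{l:transfer} to $Z$, with the edge $(k,\beta)$, $c=2$
and $S=R$. It gives $T_k(Z)\leq2T_\beta(B)+1$. Since row $k$ of $Z^{2t}$ is row
$k$ of $A^t$ padded with zeros, we get $T_k(A)\leq T_\beta(B)+1$. Taking $d=1$
proves parts (i) and (ii) of Main Theorem~\ref{t:rank}, and taking the cyclicity
proves parts (iii) and~(iv).\qed

\section{On the Precision of the Bounds}

Wielandt's example shows that nothing is lost in the proof of
Lemma~\ref{l:ham}. Let $m\geq2$, and let $\digr(B)$ consist of the cycle
$(0,1,\dots,m-1,0)$ with weights $1$ and one further edge $(m-1,1)$ with any
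weight in $(0,1]$. This edge has lag $m-1$. By~\eqref{e:lag}, a closed walk at
$0$ whose length is congruent to $1$ modulo $m$ must use it at least $m-1$ times.
The $\nu$th use cannot start before time $\nu(m-1)$, which is exactly our
estimate for~$t_\nu$. So $b^{(t)}_{0,0}=0$ for $t=(m-1)^2$, whereas
$b^{(t+\sigma m)}_{0,0}>0$ for all $\sigma\geq1$. Hence $T_0(B)=\wiel(m)$.

For the matrices that attain the bounds of Wielandt and Dulmage-Mendelsohn, we
refer to Merlet, Nowak and Sergeev~\cite{MNS2}.

\end{document}
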